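\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof for fractional MFGs]{On fractional mean field games in the whole space: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ersland and Jakobsen on existence of classical solutions of Mean Field Game (MFG) systems in $\R^d$ with pure jump L\'evy noise. The unknowns of our fixed point problem are the source term of the Bellman equation and the flux of the Fokker--Planck equation. They range over a weak-$*$ compact subset of $L^\infty$, the map is explicit, and its continuity follows from dominated convergence. One elementary lemma on $L^1$ kernels then gives the spatial regularity for both equations at once. No viscosity solutions, continuation in time, equicontinuity estimates or Lyapunov functions are needed, and the heat kernel is only required to have a gradient that is integrable in space-time. The same construction applies to local couplings.
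\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns classical solutions of the Mean Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_t u-\LL u+H(x,u,Du)=F(x,m(t)) &\text{in } Q:=(0,T)\times\R^d,\\[0.1cm]
\partial_t m-\LL^* m-\Div\big(mD_pH(x,u,Du)\big)=0 &\text{in } Q,\\[0.1cm]
m(0)=m_0,\qquad u(T,x)=G(x,m(T)),
\end{cases}
\end{equation}
and of its analogue with a local coupling $f(x,m(t,x))$. The diffusion is given by
\begin{equation}\label{Lop}
\LL\phi(x)=\int_{\R^d}\big[\phi(x+z)-\phi(x)-D\phi(x)\cdot z\,1_{|z|<1}\big]\,d\mu(z)
\end{equation}
for a L\'evy measure $\mu$, and $\LL^*$ is the formal adjoint.

\subsection*{Background}
Systems like \eqref{MFG} go back to Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. The backward Hamilton--Jacobi--Bellman (HJB) equation determines the value function of one player, and the forward Fokker--Planck (FP) equation transports the population. For noise with jumps, Ersland and Jakobsen \cite{EJ} proved that classical solutions exist in the whole space. Their theorem needs neither convexity of $H$ nor moments of $\mu$ or $m_0$.

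Their proof applies Schauder's theorem to the map that takes a flow of measures, solves the HJB equation, and then solves the FP equation. Defining this map requires a classical theory for each equation, which is built from viscosity solutions, short time contractions and continuation. Its compactness and continuity require a Lyapunov function and space-time moduli of continuity for every term in the equations. Local couplings need a further approximation and a bootstrap with fractional derivatives. We show that all of these steps can be omitted.

\medskip
\noindent{\bf Main results.} We give new proofs of:
\smallskip
\begin{itemize}
\item[(i)] {\em Existence with nonlocal coupling}, Theorem \ref{thm:nonlocal}. This is the main existence theorem of \cite{EJ}, with the same conclusion and a weaker assumption on $\LL$.
\smallskip
\item[(ii)] {\em Existence with local coupling}, Theorem \ref{thm:local}. For Lipschitz Hamiltonians we remove the cone condition of \cite{EJ}. For bounded couplings we use a cone condition that differs from the one printed there, see Remark \ref{rem:local}.
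\end{itemize}
\smallskip

The argument has three parts.

{\em Fixed point.} We truncate $H$ and take as unknowns the source $\psi=F-H$ and the flux $j=mD_pH$. Given $(\psi,j)$, Duhamel's formula defines $u$ and $m$ explicitly, so there is no equation to solve. The constraints $|\psi|\le\Lambda_0$ and $|j|\le\Lambda M$, for a suitable function $M\in L^1\cap L^\infty$, define an invariant set, which is compact by the Banach--Alaoglu theorem. Duhamel's formula turns weak-$*$ convergence into pointwise convergence, and domination by $M$ takes the place of tightness.

{\em Regularity.} At a fixed point, $w=(u,Du,m)$ solves a single equation $w=w_0+k\star N(\cdot,w)$ with $k\in L^1(\R^{1+d})$. Such a kernel is the sum of a small kernel and a smooth one, and this alone gives two derivatives of $w$ (Lemma \ref{lem:reg}). The direction of time plays no role here, so a local coupling causes no extra difficulty.

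{\em Removing the truncation.} The solution is now smooth, and the classical maximum principle bounds $u$ and $Du$ independently of the truncation.

Besides standard real and functional analysis, we use only the Schauder--Tychonoff theorem and the fact that $\LL$ generates a convolution semigroup. No result of \cite{EJ} is used.

\subsection*{Literature}
Fractional MFGs on the torus were studied in \cite{CCDNV,CG}. In the whole space, the closest work after \cite{EJ} that we know of is by Jakobsen and Rutkowski \cite{JR}. For nonlocal couplings they weaken the heat kernel assumption and allow mixed local-nonlocal operators and rough $m_0$, with the FP equation understood in distributions. They also rely on separate theories for the two equations, and on tightness through the generalized moments of \cite{CJK}. Sharp Schauder estimates for the HJB equation under an $L^1$ bound on the gradient of the heat kernel are proved in \cite{JLR}. We do not reprove these refinements, nor the heat kernel bounds for particular operators in \cite[Section 4]{EJ}, which serve to verify the hypothesis of the existence theorem.

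Several of our tools are borrowed. The use of Duhamel's formula for fractional equations follows \cite{DGV,Im,EJ}. Fixed point arguments for the mild form of a coupled system appear in \cite{KT} for short times, and in \cite{FGL} for the Laplacian on $\R^d$. The majorant $M$ is the usual perturbation series for a drift, cf.\ \cite{BJ}, with absolute values inserted. Truncating $H$ and absorbing a small term by an Ehrling type inequality are classical devices. The Lipschitz bound for bounded local couplings uses the method of Ishii and Lions \cite{IL} in the nonlocal form of \cite{BCCI}. Our contribution is the weak-$*$ fixed point problem for source and flux, and its combination with Lemma \ref{lem:reg}.

\subsection*{Outline of paper}
Section \ref{sec:prelim} contains notation and the maximum principle, and Section \ref{sec:main} the assumptions and theorems. Duhamel integrals are studied in Section \ref{sec:duhamel}, and the truncated system is solved in Section \ref{sec:bounded}. We remove the truncation in Section \ref{sec:nonlocal} for nonlocal couplings and in Section \ref{sec:local} for local ones. Appendix \ref{sec:uniq} recalls the uniqueness argument of Lasry and Lions.

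\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}
We write $D$ for the gradient in $x$, $*$ for convolution in $x$, $\|\cdot\|_q$ for the $L^q$ norm, and $\delta_hv(t,x)=v(t,x+h)-v(t,x)$. The space $C^{1,n}_b(Q)$ consists of all $v$ such that $v,\partial_tv,Dv,\dots,D^nv$ are bounded and continuous in $Q$. The set $P(\R^d)$ of probability measures carries the metric
\[
d_0(m_1,m_2)=\sup\Big\{\int\phi\,d(m_1-m_2):\ \|\phi\|_\infty\le1,\ \|D\phi\|_\infty\le1\Big\}.
\]
Measures are identified with their densities, for which $d_0(m_1,m_2)\le\|m_1-m_2\|_1$.

\subsection{Nonlocal operators and heat kernels}
Throughout the paper we assume:
\begin{description}
\item[(L1)] $\mu$ is a nonnegative Borel measure on $\R^d\setminus\{0\}$ with $\int 1\wedge|z|^2\,d\mu(z)<\infty$.
\end{description}
The operator $\LL^*$ is \eqref{Lop} with the reflected measure, so everything in this section applies to it as well. By Taylor's formula and dominated convergence, $\LL v\in C_b(Q)$ whenever $v,Dv,D^2v\in C_b(Q)$. Clearly $\LL\phi\le0$ at a global maximum of $\phi\in C^2_b$.

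Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball $B_1$, and let $\chi_\rho=\chi(\cdot/\rho)$. As $\rho\to\infty$ we have $\|D\chi_\rho\|_\infty\to0$ and
\begin{equation}\label{cutoff}
\|\LL\chi_\rho\|_\infty\le \frac{C}{\rho^2}\int_{|z|<1}|z|^2\,d\mu+C\int_{|z|\ge1}1\wedge\frac{|z|}{\rho}\,d\mu\longrightarrow0 .
\end{equation}
For $\phi\in C^2_b$, the functions $\phi\chi_\rho$ are bounded in $C_b^2$ and equal $\phi$ on $B_\rho$. Hence $\LL(\phi\chi_\rho)\to\LL\phi$ boundedly and pointwise.

The heat kernel $(K_t)_{t\ge0}$ of $\LL$ is a weakly continuous family of probability measures with $K_0=\delta_0$, $K_{t+s}=K_t*K_s$, and
\begin{equation}\label{generator}
K_t*\phi-\phi=\int_0^tK_s*\LL\phi\,ds
\end{equation}
for $\phi\in C^2_c$, see \cite[Theorem 31.5]{Sato}. Applying \eqref{generator} to $\phi\chi_\rho$ extends it to $\phi\in C_b^2$. The heat kernel $K_t^*$ of $\LL^*$ is the reflection of $K_t$.

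\subsection{The maximum principle}

\begin{lemma}\label{lem:max}
Let $v\in C^{1,2}_b(Q)\cap C(\overline Q)$ satisfy
\[
\partial_tv-\LL v+b\cdot Dv+cv\le ae^{\lambda t}\quad\text{in }Q,
\]
where $b$ and $c$ are bounded functions, $c\ge-\gamma$, and $\lambda>\gamma$ and $a\ge0$ are constants. Then
\[
e^{-\lambda t}v\le\max\Big\{\sup v(0,\cdot),\ \frac a{\lambda-\gamma}\Big\}.
\]
\end{lemma}

\begin{proof}
The function $w=e^{-\lambda t}v$ satisfies $\partial_tw-\LL w+b\cdot Dw+(c+\lambda)w\le a$. Suppose that $w(t_0,x_0)$ exceeds the stated bound for some $(t_0,x_0)\in Q$. In particular it is positive. Let $A=\|w\|_\infty$ and $\rho>|x_0|$. Then $w+A\chi_\rho$ is larger at $(t_0,x_0)$ than at any point where $t=0$ or $\chi_\rho=0$. So it attains its maximum over $[0,t_0]\times\R^d$ at a point with $t>0$, and there
\[
w\ge w(t_0,x_0),\qquad\partial_tw\ge0,\qquad Dw=-AD\chi_\rho,\qquad\LL w\le-A\LL\chi_\rho .
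\]
Letting $\rho\to\infty$ and using \eqref{cutoff} gives $(\lambda-\gamma)w(t_0,x_0)\le a$, a contradiction.
\end{proof}

\section{Existence and uniqueness results}\label{sec:main}

\subsection{Assumption on the operator $\LL$}
In addition to (L1) we assume:
\begin{description}
\item[(LK)] $K_t\in W^{1,1}(\R^d)$ for $t\in(0,T)$, and $\int_0^T\|DK_t\|_1\,dt<\infty$.
\end{description}
Assumption (L2) of \cite{EJ} includes the bound $\|DK_t\|_1\le\mathcal Kt^{-1/\sigma}$ with $\sigma\in(1,2)$, so it implies (LK). Its remaining parts are not needed.

Under (LK), the map $t\mapsto K_t$ is continuous from $(0,T]$ to $W^{1,1}$. Indeed, for $t\ge s>0$ we have $\|K_{t+\tau}-K_t\|_{W^{1,1}}\le\|K_\tau*K_s-K_s\|_{W^{1,1}}$, which tends to $0$ as $\tau\downarrow0$.

\subsection{MFGs with nonlocal coupling}
The assumptions on the data are those of \cite{EJ}.
\begin{description}
\item[(A1)] $F$ and $G$ are Lipschitz continuous on $\R^d\times(P(\R^d),d_0)$.
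\smallskip
\item[(A2)] $\sup_{m\in P(\R^d)}\big(\|F(\cdot,m)\|_{C^2_b}+\|G(\cdot,m)\|_{W^{3,\infty}}\big)<\infty$.
\smallskip
\item[(A3)] $H$ and its derivatives up to order three are bounded on $\R^d\times[-R,R]\times B_R$ for each $R>0$.
\smallskip
\item[(A4)] $|H(x,u,p)-H(y,u,p)|\le C_R(1+|p|)|x-y|$ for all $x,y,p$ and $|u|\le R$.
\smallskip
\item[(A5)] $\partial_uH\ge-\gamma$ for some constant $\gamma\ge0$.
\smallskip
\item[(A6)] $m_0$ is a probability density in $W^{2,\infty}(\R^d)$.
\end{description}

\begin{definition}\label{def:sol}
A {\em bounded classical solution} is a pair of functions $u,m\in C(\overline Q)$ with
\[
u\in C_b^{1,3}(Q),\qquad m\in C_b^{1,2}(Q)\cap C([0,T];P(\R^d)),
\]
that satisfies the system pointwise.
\end{definition}

\begin{thm}\label{thm:nonlocal}
Assume {\rm(L1)}, {\rm(LK)} and {\rm(A1)--(A6)}. Then \eqref{MFG} has a bounded classical solution.
\end{thm}

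Since $\LL u$ and $\LL^*m$ are then continuous, this contains \cite[Theorem 3.2]{EJ}. The proof is completed in Section \ref{sec:nonlocal}.

\subsection{MFGs with local coupling}
Here $H=H(x,p)$, and the system is
\begin{equation}\label{MFGloc}
\begin{cases}
-\partial_t u-\LL u+H(x,Du)=f(x,m(t,x)) &\text{in } Q,\\[0.1cm]
\partial_t m-\LL^* m-\Div\big(mD_pH(x,Du)\big)=0 &\text{in } Q,\\[0.1cm]
m(0)=m_0,\qquad u(T)=g .
\end{cases}
\end{equation}
For a unit vector $a$, let $\Gamma_{\eta,r}(a)=\{z\in B_r:|a\cdot z|\ge(1-\eta)|z|\}$. We use the following conditions.
\begin{description}
\item[(A2')] $f\in C^2_b(\R^d\times[0,R])$ for each $R>0$, and $g\in C^3_b(\R^d)$.
\smallskip
\item[(A2'')] $f$ is bounded.
\smallskip
\item[(A3')] $|D_pH|\le L_H$ for some constant $L_H$.
\smallskip
\item[(LC)] There are linearly independent unit vectors $a_1,\dots,a_d$, $\beta\in(1,2)$ and $c>0$ with
\[
\int_{\Gamma_{\eta,r}(a_i)}|z|^2\,d\mu(z)\ge c\,\eta^{\frac{d-1}2}r^{2-\beta}\qquad\text{for all $i$ and all }\eta,r\in(0,1).
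\]
\end{description}

\begin{thm}\label{thm:local}
Assume {\rm(L1)}, {\rm(LK)}, {\rm(A2')}, {\rm(A3)}, {\rm(A6)}, and one of the following:
\begin{itemize}
\item[(a)] {\rm(A3')};
\item[(b)] {\rm(A2'')}, {\rm(A4)} and {\rm(LC)}.
\end{itemize}
Then \eqref{MFGloc} has a bounded classical solution.
\end{thm}

The proof is in Section \ref{sec:local}.

\begin{remark}\label{rem:local}
We compare this with \cite[Theorem 3.5]{EJ}.

(i) The bound in (A2') is written there as $\|f(\cdot,k)\|_{C^2_b}\le C_k$. We read it as locally uniform in $k$ and as covering the $k$-derivatives, since these enter the chain rule for $f(x,m(t,x))$ in \cite[Section 8]{EJ}.

(ii) A cone condition (L3) is assumed there in both cases. Case (a) needs none.

(iii) As printed, (L3) allows any $\beta\in(0,2)$ and asks for one aperture $\eta$ in each direction. We do not prove case (b) under that wording. The condition serves in \cite{EJ} to invoke the Lipschitz estimate of \cite{BCCI}, which is established only for $\beta>1$ and uses arbitrarily narrow cones. In that form (L3) implies (LC), which involves only $d$ directions.

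(iv) Condition (LC) holds if $\mu\ge c|z|^{-d-\sigma}dz$ near $0$ with $\sigma\in(1,2)$. It also holds for one-sided measures of this kind on a line, and for sums of such measures on subspaces that span $\R^d$. It is preserved when any L\'evy measure is added. This covers the examples of order greater than one in \cite[Section 4]{EJ}.
\end{remark}

\subsection{Uniqueness}
For completeness we include uniqueness in the class of Definition \ref{def:sol}, where the usual integrations by parts are justified. We claim no novelty for this part.

\begin{thm}\label{thm:uniq}
Assume {\rm(L1)} and {\rm(A3)}, and let $H=H(x,p)$ be strictly convex in $p$.
\begin{itemize}
\item[(a)] Assume {\rm(A1)}, {\rm(A2)}, that $\int(F(x,m_1)-F(x,m_2))\,d(m_1-m_2)\ge0$ for all $m_1,m_2\in P(\R^d)$, and the same for $G$. Then \eqref{MFG} has at most one bounded classical solution.
\item[(b)] Assume {\rm(A2')} and that $f$ is nondecreasing in $m$. Then \eqref{MFGloc} has at most one bounded classical solution.
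\end{itemize}
\end{thm}

\section{Regularity of Duhamel integrals}\label{sec:duhamel}

For $k\in L^1(\R^{1+d})$ and $\psi\in L^\infty(Q)$ let
\[
(k\star\psi)(t,x)=\iint_Qk(t-s,x-y)\,\psi(s,y)\,dy\,ds .
\]
Under (LK), the Duhamel integrals
\[
\int_0^tK_{t-s}*\psi(s)\,ds\qquad\text{and}\qquad\int_t^TK_{s-t}*\psi(s)\,ds
\]
have this form on $\overline Q$: take $k=K1_{0<t<T}$ for the first, and its reflection in time for the second. The same is true with $K^*$, $DK$ or $DK^*$ in place of $K$.

\begin{lemma}\label{lem:conv}
Let $k\in L^1(\R^{1+d})$ and $\psi\in L^\infty(Q)$.
\begin{itemize}
\item[(a)] $k\star\psi$ is bounded and continuous. If $\psi\in L^\infty(0,T;L^1)$, then also $k\star\psi\in C([0,T];L^1)$.
\item[(b)] If $Dk\in L^1$ or $D\psi\in L^\infty$, then $k\star\psi$ has the classical gradient $Dk\star\psi$ or $k\star D\psi$, respectively.
\item[(c)] If $\psi_n\to\psi$ weak-$*$ in $L^\infty(Q)$, then $k\star\psi_n\to k\star\psi$ at every point.
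\end{itemize}
\end{lemma}

\begin{proof}
For $q\in\{1,\infty\}$ and every $t$ we have $\|(k\star\psi)(t)\|_q\le\|k\|_1\|\psi\|_{L^\infty(0,T;L^q)}$. Applying this to $k$, and to the difference between $k$ and a translate of $k$, gives (a). The identities in (b) hold in distributions, and all the functions involved are continuous by (a). Part (c) is the definition of weak-$*$ convergence.
\end{proof}

The next lemma supplies all the higher spatial regularity in this paper.

\begin{lemma}[Regularity in space]\label{lem:reg}
Let $w\in C_b(Q;\R^n)$ satisfy
\[
w=w_0+k\star\psi,\qquad\psi(t,x)=N(t,x,w(t,x)),
\]
where $k\in L^1(\R^{1+d})$ is matrix valued and $w_0,Dw_0,D^2w_0\in C_b(Q)$. Assume that $N$ is continuous and that $\sup_t\|N(t,\cdot,\cdot)\|_{W^{2,\infty}(\R^d\times B_R)}<\infty$ for each $R$. Then $Dw,D^2w\in C_b(Q)$.
\end{lemma}

\begin{proof}
Since $w$ is bounded, so is $\psi$, and there is $L>0$ such that
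\begin{equation}\label{lip}
\|\delta_h\psi\|_\infty\le L\big(|h|+\|\delta_hw\|_\infty\big)\qquad\text{for all }h\in\R^d.
\end{equation}
Choose $k_0\in C_c^\infty(\R^{1+d})$ with $\|k-k_0\|_1\le\frac1{2L}$. From
\[
\delta_hw=\delta_hw_0+(k-k_0)\star\delta_h\psi+(\delta_hk_0)\star\psi
\]
we get
\[
\|\delta_hw\|_\infty\le|h|\,\|Dw_0\|_\infty+\tfrac12\big(|h|+\|\delta_hw\|_\infty\big)+|h|\,\|Dk_0\|_1\|\psi\|_\infty .
\]
The left-hand side is finite, so $\|\delta_hw\|_\infty\le C|h|$. Then $D\psi\in L^\infty$ by \eqref{lip}, and Lemma \ref{lem:conv} gives
\[
Dw=Dw_0+k\star D\psi\in C_b(Q).
\]
By the chain rule, $D\psi=D_xN+D_wN\,Dw$. The factors $D_xN$ and $D_wN$, evaluated at $(t,x,w(t,x))$, are bounded and Lipschitz in $x$, uniformly in $t$. Hence \eqref{lip} holds for the pair $(D\psi,Dw)$ with a new constant. Repeating the argument for the equation of $Dw$ gives $D^2w\in C_b(Q)$.
\end{proof}

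\begin{lemma}[Regularity in time]\label{lem:time}
Let $v_0\in C_b(\R^d)$, $\psi\in C_b(Q)$ and
\[
v(t)=K_t*v_0+\int_0^tK_{t-s}*\psi(s)\,ds .
\]
If $v,Dv,D^2v\in C_b(Q)$, then $v\in C^{1,2}_b(Q)$ and $\partial_tv=\LL v+\psi$. The same holds for $K^*$ and $\LL^*$.
\end{lemma}

\begin{proof}
By the semigroup property and \eqref{generator}, for $0<t<t+\tau<T$,
\[
\frac{v(t+\tau)-v(t)}\tau=\frac1\tau\int_0^\tau K_s*\big[\LL v(t)+\psi(t+\tau-s)\big]\,ds .
\]
Since $K_s\to\delta_0$ weakly and $\LL v,\psi\in C_b(Q)$, this tends to $\LL v(t)+\psi(t)$ pointwise as $\tau\downarrow0$. A continuous function of $t$ with a continuous right derivative is $C^1$.
\end{proof}

\section{MFGs with bounded Hamiltonian}\label{sec:bounded}

We treat both couplings together. For Theorem \ref{thm:nonlocal} only the case $f=0$ is needed.

\begin{proposition}\label{prop:bounded}
Assume {\rm(L1)}, {\rm(LK)}, {\rm(A1)}, {\rm(A2)} and {\rm(A6)}. Let $H\in W^{3,\infty}(\R^d\times\R\times\R^d)$, and let $f$ be as in {\rm(A2')}. Then \eqref{MFG}, with right-hand side $F(x,m(t))+f(x,m(t,x))$ in the first equation, has a bounded classical solution. Moreover, $Du\in C^{1,2}_b(Q)\cap C(\overline Q)$, and $Du$ solves the differentiated HJB equation.
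\end{proposition}

\begin{proof}
Extend $f$ by $f(x,-r)=6f(x,r)-8f(x,2r)+3f(x,3r)$ for $r>0$. Then $f\in C^2_b(\R^d\times[-R,R])$ for each $R$.

\medskip
\noindent1. (A majorant). Let $\Lambda\ge\|D_pH\|_\infty$. By (LK) and dominated convergence, there is $\lambda\ge0$ with
\begin{equation}\label{lambda}
\Lambda\int_0^Te^{-\lambda t}\|DK_t\|_1\,dt\le\frac12 .
\end{equation}
Set $M_0(t)=K_t^**m_0$ and $M_{n+1}(t)=\Lambda\int_0^t|DK^*_{t-s}|*M_n(s)\,ds$. By induction, $\|M_n(t)\|_q\le2^{-n}e^{\lambda t}\|m_0\|_q$ for $q\in\{1,\infty\}$. So for all $t\in[0,T]$, the sum $M=\sum_nM_n$ satisfies
\begin{equation}\label{majorant}
M(t)=K_t^**m_0+\Lambda\int_0^t|DK^*_{t-s}|*M(s)\,ds,\qquad\|M(t)\|_q\le2e^{\lambda T}\|m_0\|_q .
\end{equation}

\medskip
\noindent2. (The set $\CC$ and the map $S$). Let $\Lambda_0=\|F\|_\infty+\|H\|_\infty+\sup\{|f(x,r)|:x\in\R^d,\ |r|\le\|M\|_\infty\}$ and
\[
\CC=\big\{(\psi,j)\in L^\infty(Q;\R\times\R^d):\ |\psi|\le\Lambda_0,\ |j|\le\Lambda M\ \text{a.e.}\big\}.
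\]
This set is nonempty, convex, bounded and weak-$*$ closed. Since $L^1(Q)$ is separable, it is compact and metrizable in the weak-$*$ topology. For $(\psi,j)\in\CC$ and $t\in[0,T]$ define
\begin{equation}\label{def-m}
m(t)=K_t^**m_0+\sum_{i=1}^d\int_0^t\partial_iK^*_{t-s}*j_i(s)\,ds .
\end{equation}
By \eqref{majorant}, $|m|\le M$ everywhere. By Lemma \ref{lem:conv}(a) and the weak continuity of $K^*_t$, we have $m\in C_b(\overline Q)\cap C([0,T];L^1)$. Since $\int\partial_iK_t^*\,dx=0$, Fubini's theorem gives $\int m(t)\,dx=1$, and so $\|m(t)\|_1\ge1$. The function $m$ may change sign, so we put $\hat m(t)=|m(t)|/\|m(t)\|_1\in P(\R^d)$ and define
\begin{equation}\label{def-u}
u(t)=K_{T-t}*G(\cdot,\hat m(T))+\int_t^TK_{s-t}*\psi(s)\,ds .
\end{equation}
By Lemma \ref{lem:conv} and (A2), we have $u,Du\in C_b(\overline Q)$ and
\begin{equation}\label{def-Du}
Du(t)=K_{T-t}*D_xG(\cdot,\hat m(T))+\int_t^TDK_{s-t}*\psi(s)\,ds .
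\end{equation}
Finally, let $S(\psi,j)=N(t,x,u,Du,m)$, where
\[
N(t,x,u,p,r)=\Big(F(x,\hat m(t))+f(x,r)-H(x,u,p),\ \ rD_pH(x,u,p)\Big).
\]
Because $|m|\le M$, the map $S$ sends $\CC$ into $\CC$.

\medskip
\noindent3. (Continuity and fixed point). Let $(\psi_n,j_n)\to(\psi,j)$ in $\CC$. By Lemma \ref{lem:conv}(c), $m_n\to m$ at every point of $\overline Q$. Since $|m_n(t)|\le M(t)\in L^1$, it follows that $m_n(t)\to m(t)$ and $\hat m_n(t)\to\hat m(t)$ in $L^1$ for every $t\in[0,T]$. By (A1), $F(\cdot,\hat m_n(t))\to F(\cdot,\hat m(t))$ and $G(\cdot,\hat m_n(T))\to G(\cdot,\hat m(T))$ uniformly.

For $t<T$, the first term in \eqref{def-Du} equals $DK_{T-t}*G(\cdot,\hat m(T))$. Using Lemma \ref{lem:conv}(c) again, we therefore get $u_n\to u$ and $Du_n\to Du$ pointwise in $Q$. Thus $S(\psi_n,j_n)\to S(\psi,j)$ boundedly and pointwise, and hence weak-$*$.

By the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin}, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. From now on $(\psi,j)=S(\psi,j)$.

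\medskip
\noindent4. (Regularity). Equations \eqref{def-m}--\eqref{def-Du} say that $w=(u,Du,m)$ solves $w=w_0+k\star N(\cdot,w)$ with $k\in L^1(\R^{1+d})$. The components of $w_0$ are convolutions of $K_{T-t}$ or $K_t^*$ with the functions $G(\cdot,\hat m(T))$, $D_xG(\cdot,\hat m(T))$ and $m_0$, all of which lie in $W^{2,\infty}$. Since $K_t$ is continuous in $L^1$ for $t>0$, we have $w_0,Dw_0,D^2w_0\in C_b(Q)$. The function $N$, in which $\hat m$ is now fixed, satisfies the hypotheses of Lemma \ref{lem:reg} by (A1), (A2) and the assumptions on $f$ and $H$. We conclude that
\[
D^2u,\ D^3u,\ Dm,\ D^2m\in C_b(Q).
\]

\medskip
\noindent5. (The equations). The function $D_xF(x,\hat m(t))$ is continuous in $(t,x)$, because by (A2) it is a uniform limit of difference quotients of $F(x,\hat m(t))$. Hence $\psi,D\psi,\Div j\in C_b(Q)$. By Lemma \ref{lem:conv}(b), we may move the derivatives in \eqref{def-m} and \eqref{def-Du} from the kernels to $j$ and $\psi$. Lemma \ref{lem:time}, applied to $m(t)$, $u(T-t)$ and $Du(T-t)$, then shows that $m,u,Du\in C^{1,2}_b(Q)$ and
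\[
\partial_tm-\LL^*m=\Div j,\qquad-\partial_tu-\LL u=\psi,\qquad-\partial_tDu-\LL Du=D\psi .
\]
With $b=D_pH(x,u,Du)$, the first equation reads $\partial_tm-\LL^*m-b\cdot Dm-(\Div b)m=0$, and its coefficients are bounded. Lemma \ref{lem:max} for $-m$, with $a=0$, gives $m\ge0$. Hence $\hat m=m\in C([0,T];P(\R^d))$, and $(u,m)$ is the required solution.
\end{proof}

\section{Nonlocal coupling -- Proof of Theorem \ref{thm:nonlocal}}\label{sec:nonlocal}

\noindent1. (Truncation). For $R>0$ choose a smooth $\pi_R:\R\to\R$ such that $0\le\pi_R'\le1$, $\pi_R(s)=s$ for $|s|\le R$, and $\pi_R'(s)=0$ for $|s|\ge R+1$. Then $|\pi_R(s)|\le|s|\wedge(R+1)$. On vectors, $\pi_R$ acts componentwise.

Let $C_1>0$ be a common bound for $|F|$, $|G|$, $|D_xF|$, $|D_xG|$ and $|H(\cdot,0,0)|$, and set $R_0=2C_1e^{(\gamma+1)T}$. Let $C_2\ge1$ be a constant for (A4) with $R=R_0+1$, and set $R_1=(C_1+1)e^{(\gamma+2C_2)T}$. By (A3)--(A5), the Hamiltonian
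\[
\tilde H(x,u,p)=H\big(x,\pi_{R_0}(u),\pi_{R_1}(p)\big)
\]
belongs to $W^{3,\infty}$ and satisfies $\partial_u\tilde H\ge-\gamma$ and $|D_x\tilde H|\le C_2(1+|p|)$.

Let $(u,m)$ be the solution given by Proposition \ref{prop:bounded} for $\tilde H$ and $f=0$. It suffices to show that $|u|\le R_0$ and $|Du|\le R_1$, since $\tilde H=H$ and $D_p\tilde H=D_pH$ in that range. Write $v(t)=u(T-t)$.

\medskip
\noindent2. (Bound on $u$). With $(c,b)=\int_0^1(\partial_u\tilde H,D_p\tilde H)(x,sv,sDv)\,ds$ we have $c\ge-\gamma$ and
\[
\partial_tv-\LL v+b\cdot Dv+cv=F-H(x,0,0).
\]
Lemma \ref{lem:max} for $\pm v$, with $a=2C_1$ and $\lambda=\gamma+1$, gives $|v|\le R_0$.

\medskip
\noindent3. (Bound on $Du$). Now let $\lambda=\gamma+2C_2$ and $Y=\sup_Qe^{-\lambda t}|Dv|<\infty$. For a unit vector $\xi$, the function $w=\xi\cdot Dv$ satisfies
\[
\partial_tw-\LL w+D_p\tilde H\cdot Dw+(\partial_u\tilde H)\,w=\xi\cdot(D_xF-D_x\tilde H)\le C_2(C_1+1+Y)e^{\lambda t}.
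\]
We apply Lemma \ref{lem:max} and take the supremum over $\xi$ to get
\[
Y\le\max\Big\{C_1,\ \frac{C_1+1+Y}2\Big\}.
\]
Hence $Y\le C_1+1$ and $|Du|\le R_1$. This proves Theorem \ref{thm:nonlocal}.\qed

\section{Local coupling -- Proof of Theorem \ref{thm:local}}\label{sec:local}

Only the gradient bound has to be redone. In case (b) we need a barrier.

\begin{lemma}\label{lem:barrier}
Assume {\rm(LC)}. There is a Lipschitz function $\Phi$ on $B_1$ such that $\Phi(0)=0$, $\Phi(h)\ge|h|/2$ for small $h$, and
\[
J(h):=\int_{|z|\le|h|/2}\big[2\Phi(h)-\Phi(h+z)-\Phi(h-z)\big]^+\,d\mu(z)\longrightarrow\infty\qquad\text{as }0\ne h\to0 .
\]
\end{lemma}

\begin{proof}
Write $y=\sum_ky_ka_k$ for the coordinates in the basis from (LC), so that $|y|\le\sum_k|y_k|$. Let $\alpha=\frac{\beta-1}{2d}$ and
\[
\omega(y)=|y|^{1+2\alpha},\qquad N_k(y)=\big(y_k^2+\omega(y)^2\big)^{1/2},\qquad\Phi(y)=\sum_{k=1}^dN_k(y)-|y|^{1+\alpha}.
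\]
Only the claim about $J$ needs a proof. Let $r=|h|$ be small, and choose $i$ with $|h_i|\ge r/d$. Let $z\in\Gamma_{\eta,\kappa r}(a_i)$, where $\eta=r^{4\alpha}$ and $\kappa\in(0,\frac12]$ is a constant, depending only on the basis, that ensures $|z_i|\le r/(2d)$. The component of $z$ orthogonal to $a_i$ has length at most $\sqrt{2\eta}\,|z|$. Hence $|z_k|\le Cr^{2\alpha}|z|$ for $k\ne i$.

Consider $y=h+sz$ for $|s|\le1$, and let primes denote derivatives in $s$. Then $r/2\le|y|\le3r/2$ and $|y_i|\ge r/(2d)$, so
\[
cr^{1+2\alpha}\le\omega\le Cr^{1+2\alpha},\qquad|\omega'|\le Cr^{2\alpha}|z|,\qquad|\omega''|\le Cr^{2\alpha-1}|z|^2 .
\]
It follows that
\[
N_k''=\frac{(z_k\omega-y_k\omega')^2}{N_k^3}+\frac{\omega\omega''}{N_k}\le\frac{2z_k^2\omega^2}{N_k^3}+\frac{2(\omega')^2}\omega+|\omega''|\le Cr^{2\alpha-1}|z|^2 .
\]
In the last step we used $N_k\ge\omega$ for $k\ne i$, and $N_i\ge r/(2d)$. On the other hand, $(|y|^{1+\alpha})''\ge\alpha|y|^{\alpha-1}|z|^2$. So $\Phi''\le-cr^{\alpha-1}|z|^2$ for small $r$, and therefore
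\[
2\Phi(h)-\Phi(h+z)-\Phi(h-z)\ge cr^{\alpha-1}|z|^2 .
\]
By (LC), $J(h)\ge c\,r^{\alpha-1}r^{2\alpha(d-1)}r^{2-\beta}=c\,r^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
1. (Truncation). Let $\tilde H(x,p)=H(x,\pi_R(p))$, and let $(u,m)$ be the solution constructed in Proposition \ref{prop:bounded} for $\tilde H$, $F=0$ and $G=g$. It suffices to bound $Du$ independently of $R$, and then to take $R$ larger than this bound.

\medskip
\noindent2. (Case (a)). Since $|D_p\tilde H|\le L_H$, we may take $\Lambda=L_H$ in the construction. Then $\lambda$ and $M$ do not depend on $R$. As $0\le m\le M$, the source $\psi=f(x,m)-\tilde H(x,Du)$ satisfies $|\psi|\le C+L_H|Du|$ with $C$ independent of $R$. By \eqref{def-Du} and \eqref{lambda}, the finite number $Y=\sup_Qe^{-\lambda(T-t)}|Du|$ satisfies
\[
Y\le\|Dg\|_\infty+C\int_0^T\|DK_t\|_1\,dt+\frac Y2 ,
\]
which is the required bound.

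\medskip
\noindent3. (Case (b)). Let $C_1$ bound $|f|$, $|g|$, $|Dg|$ and $|H(\cdot,0)|$, and let $C_2$ be the constant in (A4). Put $v(t)=u(T-t)$. Step 2 of Section \ref{sec:nonlocal}, with $\gamma=0$, gives $|v|\le R_0:=2C_1e^T$. Take $\Phi$ from Lemma \ref{lem:barrier}, with Lipschitz constant $\ell$, and choose $r_0\in(0,\frac12)$ such that
\[
\Phi(h)\ge\tfrac12|h|\quad\text{and}\quad J(h)\ge C_2(1+\ell)+2C_1+1\qquad\text{for }0<|h|\le2r_0 .
\]
Let $A=\max\{1,2C_1,4R_0/r_0\}$. We claim that
\[
W(t,x,y):=v(t,x)-v(t,y)-A\Phi(x-y)\le0\qquad\text{for }|x-y|\le2r_0 .
\]
This gives $|Du|\le\ell A$, a bound independent of $R$.

By the choice of $A$, the claim holds if $t=0$, if $x=y$, or if $|x-y|\ge r_0$. Suppose that it fails at some time $t_0<T$. Let $v_\rho=v-2R_0(1-\chi_\rho)$, and define $W_\rho\le W$ by replacing $v(t,x)$ with $v_\rho(t,x)$. Then $W_\rho\le0$ where $\chi_\rho(x)=0$. So for large $\rho$, the function $W_\rho$ attains a positive maximum over $\{t\le t_0,\ |x-y|\le2r_0\}$. At a maximum point $(t,x,y)$ we have $t>0$, and $h=x-y$ satisfies $0<|h|<r_0$. We omit $t$ from the notation.

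Varying $t$ gives $\partial_tv(x)\ge\partial_tv(y)$. Translating $x$ and $y$ together gives $Dv_\rho(x)=Dv(y)=:p$ and
\[
\Delta(z):=\big[v_\rho(x+z)-v_\rho(x)\big]-\big[v(y+z)-v(y)\big]\le0\qquad\text{for all }z .
\]
Moving one point at a time gives $|p|\le\ell A$ and
\[
\Delta(z)\le A\big[\Phi(h+z)-\Phi(h)\big]+A\big[\Phi(h-z)-\Phi(h)\big]\qquad\text{for }|z|\le|h|/2 .
\]
The gradient terms in \eqref{Lop} cancel, so $\LL v_\rho(x)-\LL v(y)=\int\Delta\,d\mu\le-AJ(h)$. We now subtract the equations at $x$ and $y$. For fixed $R$, the Hamiltonian $\tilde H$ is Lipschitz in $p$, so by \eqref{cutoff} replacing $v$ with $v_\rho$ at $x$ costs $o(1)$ as $\rho\to\infty$. Thus
\begin{align*}
0\le\partial_tv(x)-\partial_tv(y)&\le-AJ(h)+\tilde H(y,p)-\tilde H(x,p)+2C_1+o(1)\\
&\le-AJ(h)+C_2(1+\ell A)+2C_1+o(1)\le-1+o(1).
\end{align*}
This is impossible for large $\rho$, and the claim follows.
\end{proof}

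\appendix

\section{Uniqueness -- Proof of Theorem \ref{thm:uniq}}\label{sec:uniq}

This is the monotonicity argument of \cite{LL}. Let $(u_i,m_i)$, $i=1,2$, be two solutions, and let $F_i(t,x)$ denote the right-hand sides of their HJB equations. Put $v=u_1-u_2$, $H_i=H(x,Du_i)$ and $b_i=D_pH(x,Du_i)$.

For $\phi\in C^2_c$ we have $\int\phi\,\LL^*m_i\,dx=\int m_i\,\LL\phi\,dx$. To see this, restrict $\mu$ to $|z|>\varepsilon$, use Fubini's theorem, and let $\varepsilon\to0$. We test the equation for $m_i$ with $v\chi_\rho$ and let $\rho\to\infty$. Dominated convergence gives
\[
\Big[\int vm_i\,dx\Big]_{t=0}^{t=T}=\iint_Qm_i\big(\partial_tv+\LL v-b_i\cdot Dv\big)=\iint_Qm_i\big(H_1-H_2-b_i\cdot Dv-F_1+F_2\big).
\]
Subtracting these two identities yields
\[
\int v(T)(m_1-m_2)(T)\,dx+\iint_Q(F_1-F_2)(m_1-m_2)+\iint_Q(m_1E_1+m_2E_2)=0,
\]
where $E_1=H_2-H_1+b_1\cdot Dv$ and $E_2=H_1-H_2-b_2\cdot Dv$. The first two terms are nonnegative by monotonicity. By strict convexity $E_i\ge0$, with equality only where $Dv=0$. Hence $m_2b_2=m_2b_1$ in $Q$.

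So $m_1-m_2$ solves the linear FP equation with coefficient $b_1$ and zero initial value. It vanishes by Lemma \ref{lem:max}. Then $v(T)=0$ and $-\partial_tv-\LL v+b\cdot Dv=0$, with the bounded coefficient $b=\int_0^1D_pH(x,Du_2+sDv)\,ds$. Lemma \ref{lem:max} gives $v=0$.\qed

\end{document}
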